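\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{treethm}{Theorem \ref{thm_trees}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The core of a group action on a median space}
\author{Claude}
\date{Autonomous unpublished manuscript}
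\maketitle

\begin{abstract}
Guirardel associated a core to two actions of a group on $\R$-trees. We extend his theorem to any finite number of trees, and to isometric actions on a class of median spaces which contains all complete separable connected ones of finite rank. The closed connected invariant median subalgebras are shown to be exactly the equivariant $1$-Lipschitz retracts. If one of them is minimal, it embeds isometrically and equivariantly in all the others, with no hypothesis on the group or on the action. For a product of minimal actions, we determine exactly when there is a smallest one.
\end{abstract}

Two non-parallel simple closed curves in minimal position on a surface form a pattern which is unique up to isotopy, and so is the square complex dual to this pattern. With three curves uniqueness is lost, because a strand can slide over a crossing of two others. To recover a canonical object, one has to fill in each such move by a $3$-cube.

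In \cite{Gui}, Guirardel extended the first picture to two minimal actions of a finitely generated group $G$ on $\R$-trees $T_1,T_2$. Suppose that the actions are irreducible or have non-homothetic length functions, and that they do not refine a common non-trivial simplicial action. He proved that $T_1\times T_2$ then has a smallest non-empty closed connected invariant subset with convex fibers. This \emph{core} is CAT(0), and is an equivariant deformation retract of $T_1\times T_2$.

In this article we allow more than two trees, we allow spaces which are not trees or products of trees, and we describe what happens when the hypotheses on the actions are dropped. Convexity of fibers is no longer the right notion (Example 1 in section \ref{sec_examples}). We use instead the fact that a product of trees, with the $\ell^1$ metric, is a median space. Given an action of $G$ on a median space $X$, a \emph{spine} is a non-empty closed connected invariant subset which contains the median of any three of its points. In a product of two trees, these are exactly the sets considered by Guirardel. We say that the spines \emph{escape to infinity} if no bounded set meets them all.

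Our spaces will be \emph{tame} (Definition \ref{dfn_tame}). This includes all complete separable connected median spaces of finite rank, and the completions of all countable CAT(0) cube complexes, of finite dimension or not.

\begin{mainthm}
Let $G$ be any group acting by isometries on a tame median space $X$.
\begin{enumerate}
\item The spines are exactly the images of the equivariant $1$-Lipschitz retractions of $X$. Each spine is contractible, and $X$ deformation retracts onto it through equivariant $1$-Lipschitz maps. If $X$ has finite rank, each spine is CAT(0) for the path metric induced by the CAT(0) metric of $X$.
\item A minimal spine embeds isometrically and equivariantly in every spine. In particular, all minimal spines are equivariantly isometric. A minimal spine exists as soon as the spines do not escape to infinity.
\item Assume that $X=X_1\times\dots\times X_n$ with the diagonal action, and that no $X_i$ has a proper spine. Then $X$ has a smallest spine if and only if its spines do not escape to infinity and no two of the $X_i$ refine a common non-trivial action on a CAT(0) cube complex.
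\end{enumerate}
\end{mainthm}

By the second assertion, a minimal spine is well defined as a metric space with an action of $G$. We call it the \emph{core} of the action. A common refinement thus only affects the position of the core in $X$.

In finite rank, the core exists whenever $G$ fixes no point at infinity of $X$. Likewise, the first condition in the third assertion holds if the $X_i$ have finite rank and no fixed point at infinity (Corollary \ref{cor_evanescent}). Some condition is needed for existence (Example 3). The first two assertions are false for general complete connected median spaces (Example 4). We do not know whether compactness of intervals, which follows from tameness, would be enough.

For trees, which need not be complete, we get the following statement. For $n=2$ it contains the main theorem of \cite{Gui}, whose non-emptiness criterion is used in the proof.

\begin{treethm}
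Let $T_1,\dots,T_n$, $n\geq 2$, be non-trivial minimal actions of a finitely generated group on $\R$-trees, any two of which are irreducible or have non-homothetic length functions.

Then every spine of $T_1\times\dots\times T_n$ contains a minimal one, and all minimal spines are equivariantly isometric. There is a smallest spine if and only if no two of the $T_i$ refine a common non-trivial simplicial action. Every spine is CAT(0) for the path metric induced by the $\ell^2$ metric, and the product deformation retracts onto it through equivariant maps which are $1$-Lipschitz for the $\ell^1$ metric.
\end{treethm}

Several earlier constructions are related to ours.
\begin{description}
\item[\normalfont\textsl{Minimal cubings.}]
Niblo, Sageev, Scott and Swarup \cite{NSSS} order a suitable family of almost invariant sets by almost inclusion, and obtain a canonical cubing which embeds in Sageev's. This is the closest discrete precedent for our second assertion. A work of Hagen and Wilton on Guirardel cores for cube complexes has been announced; we have not seen it.
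\item[\normalfont\textsl{Convex cores.}]
Caprace and Sageev \cite{CS} define the essential core of an action on a cube complex. Fioravanti \cite{FioC} constructs minimal invariant convex subsets for finitely generated groups acting without wall inversions on median algebras of finite rank. Convex sets are too large for our purpose: a product of minimal trees has no proper invariant one.
\item[\normalfont\textsl{Invariant subalgebras.}]
Fioravanti notes in \cite{FioC} that Guirardel's core is a median space, and uses subalgebras generated by orbits to build cubulations in \cite{FioA}. Chatterji and Messaci \cite{CM} construct an invariant subalgebra from the limit set of contracting isometries.
\item[\normalfont\textsl{Retractions and metrics.}]
Bandelt \cite{Ban} proved that median graphs are the retracts of hypercubes. Theorem \ref{thm_retract} is a continuous and equivariant counterpart. The CAT(0) metric of a median space of finite rank is due to Bowditch \cite{Bow}. The path metric that it induces on a spine is in general different from Bowditch's metric of the spine itself.
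\end{description}

The idea of removing the quadrants that an invariant set misses, and of pushing points out of them by a flow, comes from \cite{Gui}. Our flow is different: it takes place in a space of functions on halfspaces, where two halfspaces bounding such a quadrant annihilate each other. It contracts $L^1$ distances for the reason identified by Crandall and Tartar \cite{CT}. Uniqueness of the core rests on an exchange argument for nearly minimal cuts, in the spirit of least area surfaces \cite{FHS}.

Section \ref{sec_prelim} contains the preliminaries, and section \ref{sec_def} the definitions and examples. We construct the flow and prove the first assertion in section \ref{sec_flow}. The second one is proved in sections \ref{sec_exist} and \ref{sec_unique}, and the third one in section \ref{sec_smallest}. We return to trees in section \ref{sec_trees}.

\tableofcontents

\section{Definitions and preliminaries}\label{sec_prelim}

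\subsection{Median spaces}

We refer to \cite{BowB,CDH} for the standard facts recalled here. In a metric space $X$, the \emph{interval} $[x,y]$ is the set of points $z$ such that $d(x,z)+d(z,y)=d(x,y)$. The space is \emph{median} if $[x,y]\cap[y,z]\cap[z,x]$ is always a single point $m(x,y,z)$. Products and CAT(0) cube complexes are given their $\ell^1$ metrics. A \emph{morphism} is a map commuting with $m$. The median is $1$-Lipschitz in each variable, and $m(x,y,\cdot)$ is a morphism retracting $X$ onto $[x,y]$.

A \emph{subalgebra} is a subset stable under $m$. Finitely generated subalgebras are finite. A \emph{cube} is a subalgebra isomorphic to $\{0,1\}^k$, and the \emph{rank} is the supremum of such $k$. If $F$ is a connected subalgebra and $a,b\in F$, then the connected set $m(a,b,F)$ contains a midpoint of $a$ and $b$. Thus a closed subalgebra of a complete median space is connected if and only if it has midpoints, and it is then geodesic.

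A set is \emph{convex} if it contains the interval between any two of its points. For $M\subset X$, put $M^{(0)}=M$, and let $M^{(N+1)}$ be the set of medians of triples in $M^{(N)}$. \emph{Helly's lemma} says that if $N\geq2$ convex sets pairwise meet in points of $M$, then they have a common point in $M^{(N)}$. (By induction, take the median of three points, each lying in all the sets but one.)

\begin{dfn}[Tame space]\label{dfn_tame}
A median space is \emph{tame} if it is complete, separable and connected, and if for all $\eps>0$, each interval is a finite union of convex sets of diameter at most $\eps$.
\end{dfn}

Intervals of a tame space are compact, and finite products of tame spaces are tame. In finite rank, each interval embeds isometrically in some $(\R^n,\ell^1)$ (see \cite[\S2]{FioR}), and one gets the last condition by intersecting with small boxes. The same applies to the intervals of any CAT(0) cube complex. The condition passes to the completion: if $a',b'$ are $\eps$-close to $a,b$, pull back a cover of $[a',b']$ by $m(a',b',\cdot)$, which moves the points of $[a,b]$ by at most $2\eps$.

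Unless otherwise stated, $X$ is tame, and $o\in X$ is a base point.

\subsection{Halfspaces}

A \emph{halfspace} is a non-empty convex set $h$ whose complement $h^*$ is non-empty and convex. It contains $m(x,y,z)$ if and only if it contains two of the three points. Let $\HH$ be the set of halfspaces, $\sigma_x$ the set of those containing $x$, and $\HH(x|y)=\sigma_x\sm\sigma_y$. By \cite[\S5]{CDH} (see also \cite{FioR}), $\HH$ carries a measure $\mu$, invariant under $*$ and under isometries, such that
$$\mu(\HH(x|y))=d(x,y).$$
Since $X$ is separable, we may take $\mu$ to be complete and carried by countably many sets $\HH(x|y)$. It is then $\sigma$-finite. Powers of $\HH$ have the product measure, and invariance of subsets is understood up to null sets.

Let $M\subset X$ be non-empty. Let $\HH(M)$ be the set of halfspaces which \emph{cut} $M$, meaning that both $h$ and $h^*$ meet $M$. It has finite measure if $M$ is finite. Write $h\leq_M k$ if $h\cap M\subset k$, and put
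$$\LL_M=\{(h,k)\mid h\cap k\cap M=\es\},\qquad E_M(p)=\iint_{\LL_M}p(h)p(k)$$
for $p:\HH\to[0,1]$. The sets $h\cap k$ with $(h,k)\in\LL_M$ play the role of Guirardel's light quadrants.

To ensure measurability, these conditions are tested on a countable dense subset of $M$, assumed to contain all the points that we name. Changing this subset has no effect outside a null set of halfspaces, since $\sigma_{x_j}\to\sigma_x$ almost everywhere when $x_j\to x$ fast enough.

Let $\KK$ be the set of classes of measurable functions $p:\HH\to[0,1]$ such that $p(h)+p(h^*)=1$ and $p-1_{\sigma_o}$ is integrable. It is complete for $d(p,q)=\frac12\int|p-q|$. Identifying $x$ with $1_{\sigma_x}$ embeds $X$ isometrically in $\KK$, and $d(p,x)=\int_{\HH\sm\sigma_x}p$.

Let $\KK_M$ be the set of $p\in\KK$ which vanish on the halfspaces disjoint from $M$. Resetting the values outside $\HH(M)$ defines a $1$-Lipschitz retraction $\pi_M:\KK\to\KK_M$. By dominated convergence, the sets $\KK_S$, for $S\subset M$ finite, have dense union in $\KK_M$.

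\begin{fact}\label{fact_selfdual}
Let $S\subset X$ be finite, and let $U$ be obtained from the sets $\sigma_s$, $s\in S$, by unions and intersections. If $U$ contains exactly one of $h,h^*$ for each $h$, then $U=\sigma_y$ for some $y$ in the subalgebra generated by $S$.
\end{fact}

\begin{proof}
Any $h,k\in U$ meet in a point of $S$, since otherwise $h\leq_S k^*$ and $k^*\in U$. Apply Helly's lemma in the finite subalgebra generated by $S$.
\end{proof}

In particular, for $x\in X$ and $S$ finite, $\pi_S(x)$ is a point of the subalgebra generated by $S\cup\{x\}$.

\subsection{An approximate Helly lemma}

Tameness enters through the next two lemmas.

\begin{lem}\label{lem_cover}
Given a finite set $S\subset X$ and $\eta>0$, there is a finite cover of $X$ by sets $U_j$ such that $\mu(\HH(S)\cap\HH(U_j))\leq\eta$. In particular, $\pi_S(X)=X\cap\KK_S$ is compact.
\end{lem}

\begin{proof}
The interval $[a,b]$ is a distributive lattice for the operations $m(a,\cdot,\cdot)$ and $m(b,\cdot,\cdot)$. Let $V\subset[a,b]$ be convex, of diameter at most $\eps$. A finite subset of $V$ lies between its meet and its join, which belong to $V$, so $\mu(\HH(V))\leq2\eps$. A halfspace cutting $\{a,b\}$ contains $x$ if and only if it contains $m(a,b,x)$. It therefore suffices to pull back a fine convex cover of $[a,b]$ by $m(a,b,\cdot)$ for all $a,b\in S$, and to take a common refinement.
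\end{proof}

\begin{lem}\label{lem_helly}
Given a finite set $S\subset X$ and $\eta>0$, there are $N$ and $c>0$ with the following property. Let $M\subset X$ be non-empty, and let $p:\HH\to[0,1]$ be supported in $\HH(S)$, with $E_M(p)<c$. Then some $z\in M^{(N)}$ satisfies $\int_{\HH\sm\sigma_z}p\leq\eta$.
\end{lem}

\begin{proof}
Take the cover $U_1,\dots,U_l$ given by Lemma \ref{lem_cover} for $\eta/2$, and put $N=2l$ and $c=\eta^2/4N^2$. We may assume that $M$ is countable, and replace each $U_j$ by its trace on $M^{(N)}$. Let $Z_j$ be the set of halfspaces in $\HH(S)$ which are disjoint from $U_j$. Call $j$ \emph{bad} if $\int_{Z_j}p>\eta/2$.

For each bad $j$, draw two elements of $Z_j$ with law proportional to $p\,\mu$, all choices being independent. A given pair lies in $\LL_M$ with probability less than $4c/\eta^2=1/N^2$. So for some outcome, the chosen halfspaces pairwise meet in $M$, and they have a common point $z\in M^{(N)}$. An index $j$ with $z\in U_j$ is not bad. A halfspace of $\HH(S)$ which misses $z$ lies in $Z_j$ or cuts $U_j$, and the estimate follows.
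\end{proof}

\section{The main definitions and examples}\label{sec_def}

\subsection{Spines and refinements}

\begin{dfn}[Spine]
Let $G$ act by isometries on a median space. A \emph{spine} is a non-empty closed connected $G$-invariant subalgebra. It is \emph{minimal} if it contains no other spine, and it is the \emph{smallest} spine if it is contained in all of them.
\end{dfn}

In a product of two trees, a spine $F$ has convex fibers: if $a,b\in F$ lie in the same fiber, then $m(a,b,F)$ is a connected subset of the arc $[a,b]$ containing its endpoints. Conversely, the complement of a non-empty closed connected set with convex fibers is a union of quadrants $h\cap k$ \cite[Lemma 5.4]{Gui}, and the complement of a quadrant is a subalgebra. So in this case spines are the sets considered in \cite{Gui}.

\begin{dfn}[Refinement]
Let $G$ act by automorphisms on a CAT(0) cube complex $\Sigma$. An action on a median space $X$ \emph{refines} this action if there is a continuous equivariant morphism from $X$ to the completion of $\Sigma$, whose image contains $\Sigma$. We call $\Sigma$ \emph{non-trivial} if it is not a point.
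\end{dfn}

If $X$ is connected, has no proper spine and refines a non-trivial $\Sigma$, then $G$ has no fixed point in $\Sigma$, because the preimage of such a point would be a proper spine. Between trees, morphisms are the maps preserving alignment, so this agrees with the terminology of \cite{Gui}.

\subsection{Examples}\label{sec_examples}

\paragraph{Example 1: three lines.}
Let $(a,b)\in\Z^2$ act on $\R^3$ as the translation by $(a,b,a+b)$. The three length functions are pairwise non-homothetic, and no two of the lines refine a common non-trivial simplicial action. The planes $x_1+x_2-x_3=c$ are disjoint, invariant, and have convex fibers. So there is no smallest invariant set with convex fibers. These planes are not subalgebras.

\paragraph{Example 2: $T\times T$, where $T$ is a minimal simplicial tree.}
In the diagonal, replace equivariantly the diagonal of each square $e\times e$ by a monotone path with the same endpoints. This gives infinitely many minimal spines. All are isometric to $T$ with its metric doubled.

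\paragraph{Example 3: an action without a core.}
Let $G=BS(1,2)$ act on its Bass--Serre tree $T$. Let $b:T\to\R$ be a Busemann function increasing towards the fixed end, and let $G$ act on $\R$ so that $b$ is equivariant. The set $F_c=\{(x,s)\mid s\leq b(x)-c\}$ is a spine of $T\times\R$, as its complement is a union of quadrants. Any spine $F$ contains, for some $c$, the points $(v,b(v)-c)$ for all vertices $v$. Taking the median with the points over two descendants of $v$, we get $(v,b(v)-c-k)\in F$ for all integers $k\geq0$. By convexity of fibers, $F\supset F_{c+1}\supsetneq F_{c+2}$. So no spine is minimal.

\paragraph{Example 4: a space which is not tame.}
Let $X$ be the set of functions in $L^1([0,1])$ with values in $[0,1]$. The measurable sets $A\subset[0,1]$ form a group for $\sd$, which acts on $X$ by $f\mapsto|f-1_A|$. The constant $1/2$ is a fixed point. The indicator functions form a spine consisting of a single orbit. These two minimal spines are not isometric, and there is no equivariant map from $X$ to the second one.

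\section{Flow and contractibility of spines}\label{sec_flow}

Given a set $A\subset\HH$ with a relation $\leq$, say that a measurable set $Q\subset A$ is an \emph{up-set} of $(A,\leq)$ if the pairs $(h,k)\in Q\times(A\sm Q)$ with $h\leq k$ form a null set.

\begin{thm}\label{thm_retract}
Let $F$ be a non-empty closed connected subalgebra of $X$. There is a $1$-Lipschitz retraction $r_F:\KK\to F$ commuting with all the isometries of $X$ which preserve $F$. It maps $\KK_S$ into itself for all finite $S\subset F$. Moreover, for all $p\in\KK$,
\begin{equation}\label{eq_upset}
\int_Q(r_F(p)-p)\geq0\quad\text{for every up-set $Q$ of }(\HH(F),\leq_F).
\end{equation}
\end{thm}

\subsection{The semi-flow}

We will need the flow for sets which are not subalgebras.

\begin{lem}\label{lem_flow}
Let $M\subset X$ be non-empty. There is a continuous semi-flow $\phi_t=\phi^M_t$ on $\KK_M$ which fixes $M$ pointwise, preserves $\KK_S$ for all finite $S\subset M$, and commutes with the isometries of $X$ preserving $M$. It satisfies $\int_Q(\phi_tp-p)\geq0$ for every up-set $Q$ of $(\HH(M),\leq_M)$, and
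\begin{equation}\label{eq_contract}
d(\phi_tp,\phi_tq)+\int_0^tE_M\big((\phi_sp-\phi_sq)^+\big)\,ds\leq d(p,q).
\end{equation}
\end{lem}

\begin{proof}
Consider the differential equation
\begin{equation}\label{eq_ode}
\dot p(h)=\int_{\{k\mid(h^*,k)\in\LL_M\}}p(h^*)p(k)\,d\mu(k)-\int_{\{k\mid(h,k)\in\LL_M\}}p(h)p(k)\,d\mu(k).
\end{equation}
We first solve it in $\KK_S$, for $S\subset M$ finite. If $p\in\KK_S$, $(h,k)\in\LL_M$ and $p(h)p(k)\neq0$, then $h$ and $k$ have disjoint non-empty traces on $S$, so both cut $S$. Thus the equation only involves $\HH(S)$, which has finite measure.

Replace $p$ in the right hand side by its truncation to $[0,1]$. We get a Lipschitz vector field on $L^\infty(\HH(S))$, which is odd under $*$, and non-negative wherever $p(h)\leq0$. So its solutions starting in $\KK_S$ stay in $\KK_S$ for all $t\geq0$, and solve \eqref{eq_ode}. By uniqueness they do not depend on $S$. Points of $M$ are stationary.

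For any bounded function $\beta$ with $\beta(h^*)=-\beta(h)$, the symmetry of $\LL_M$ gives
\begin{equation}\label{eq_weak}
\int\beta\,\dot p=-\iint_{\LL_M}(\beta(h)+\beta(k))\,p(h)p(k).
\end{equation}
Let $Q$ be an up-set, and take $\beta=1_Q-1_{Q^*}$. If $(h,k)\in\LL_M$, then $h\leq_Mk^*$ and $k\leq_Mh^*$. Hence $\beta(h)+\beta(k)\leq0$ almost everywhere on $\LL_M$, and $\int_Q\dot p\geq0$.

Now let $p,q$ be two solutions, and take $\beta=\operatorname{sign}(p-q)$. For almost all $t$,
$$2\frac{d}{dt}d(p,q)=-\iint_{\LL_M}(\beta(h)+\beta(k))\,\big(p(h)p(k)-q(h)q(k)\big).$$
If $\beta(h)+\beta(k)>0$, then $p\geq q$ at both $h$ and $k$, and symmetrically if $\beta(h)+\beta(k)<0$. So the integrand is non-negative. It is at least $2(p-q)(h)\,(p-q)(k)$ when both differences are positive. This proves \eqref{eq_contract} on $\KK_S$.

In particular $\phi_t$ is $1$-Lipschitz, and it extends to $\KK_M$ by density. The inequalities pass to the limit, by Fatou's lemma in the case of \eqref{eq_contract}. Equivariance holds because no choice was made.
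\end{proof}

\subsection{The retraction}

\begin{proof}[Proof of Theorem \ref{thm_retract}]
We prove that $p_t=\phi^F_tp$ converges to a point of $F$ as $t\to\infty$. The map $r_F=\lim\phi_t^F\circ\pi_F$ then has all the required properties. Since the maps $\phi_t^F$ are $1$-Lipschitz, we may assume that $p\in\KK_S$ for some finite $S\subset F$.

For $y\in F$, formula \eqref{eq_weak} with $\beta=1-2\cdot1_{\sigma_y}$ gives
$$\frac d{dt}d(p_t,y)=-\iint_{\{(h,k)\in\LL_F\,\mid\,y\notin h\cup k\}}p_t(h)p_t(k).$$
Fix $\eta>0$, let $c$ be given by Lemma \ref{lem_helly}, and choose $\delta>0$ with $\delta\,\mu(\HH(S))\leq c/2$. As $F$ is connected, there is a finite set $Y\subset F$ in which any two points of $S$ are joined by a chain with steps of length at most $\delta$.

Each $h\in\HH(S)$ lies in $\HH(y|y')$ for some $y,y'\in Y$ with $d(y,y')\leq\delta$. If $(h,k)\in\LL_F$ and $Y\subset h\cup k$, then $k\in\HH(y'|y)$. So the set of such pairs has measure at most $c/2$, and
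$$\frac d{dt}\sum_{y\in Y}d(p_t,y)\leq-E_F(p_t)+c/2.$$
Therefore $E_F(p_t)<c$ for some $t$. Lemma \ref{lem_helly}, applied to $p_t1_{\HH(S)}$, gives $z\in F$ with $d(p_t,\pi_S(z))\leq\eta$. The point $\pi_S(z)$ lies in $F$, so it is fixed by the flow, and the trajectory stays $\eta$-close to it. As $\eta$ is arbitrary and $F$ is complete, $p_t$ converges to a point of $F$.
\end{proof}

\begin{rem}\label{rem_submeasure}
Let $B=B^*$ be a measurable subset of $\HH(F)$, and let $d_B(p,q)=\frac12\int_B|p-q|$. Both proofs apply to functions on $B$, with $\mu$ replaced by its restriction to $B$; one uses Lemma \ref{lem_helly} for $p_t1_{B\cap\HH(S)}$. Only the last sentence is lost. The resulting semi-flow commutes with the isometries preserving $F$ and $B$, and each trajectory comes arbitrarily $d_B$-close to $F$.
\end{rem}

\begin{cor}\label{cor_deform}
Every spine $F$ is contractible, and there is a strong deformation retraction of $X$ onto $F$ through equivariant $1$-Lipschitz maps. It preserves $\pi_S(X)$ for all finite $S\subset F$.
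\end{cor}

\begin{proof}
Use $r_F((1-t)x+tx_0)$ with $x_0\in F$ for the contraction, and $r_X((1-t)x+t\,r_F(x))$ for the deformation.
\end{proof}

The next lemma shows in particular that the image of an equivariant $1$-Lipschitz retraction is a spine.

\begin{lem}\label{lem_fix}
Let $F$ be a closed connected subalgebra, and let $f:F\to F$ be $1$-Lipschitz. Then the fixed set of $f$ is a closed connected subalgebra, possibly empty.
\end{lem}

\begin{proof}
If $f$ fixes $a$ and $b$, it maps $[a,b]\cap F$ into itself. So the fixed set is a closed subalgebra. Let $Y$ be the set of midpoints of $a,b$ in $F$. It is compact, and contains some point $y_0$. For $0<t<1$, the map $y\mapsto r_F(ty_0+(1-t)f(y))$ is a strict contraction of $Y$. Its fixed point is moved by $f$ by at most $t\operatorname{diam}Y$. Letting $t\to0$, we get a midpoint fixed by $f$.
\end{proof}

\subsection{In finite rank, spines are CAT(0)}

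Assume that $X$ has rank $n<\infty$. For $x,y\in X$, let $\omega(x,y)$ be the least value of $(\sum l_j^2)^{1/2}$ over the cubes having $x,y$ as opposite vertices, where the $l_j$ are the side lengths. Let $\rho_X(x,y)$ be the infimum of $\sum\omega(x_{j-1},x_j)$ over finite sequences from $x$ to $y$. Bowditch \cite[Theorem 1.1]{Bow} proves that $\rho_X$ is a CAT(0) metric, with $d/\sqrt n\leq\rho_X\leq d$. On a product of trees, it is the $\ell^2$ metric.

The $1$-Lipschitz morphism $m(x,y,\cdot)$ does not increase $\omega$. Hence $\rho_X(x,y)$ only depends on the interval $[x,y]$, and the $\rho_X$-geodesic from $x$ to $y$ lies in this interval.

\begin{prop}\label{prop_cat0}
Let $F$ be a closed connected subalgebra of $X$. The path metric $\rho$ induced by $\rho_X$ on $F$ is CAT(0), and its geodesic from $a$ to $b$ lies in $[a,b]$.
\end{prop}

\begin{proof}
As in \cite{Gui}, we approximate $F$ from outside. Let $V_\eps$ be the open $\eps$-neighbourhood of $F$, and let $F_\eps$ be the closure of the subalgebra generated by $V_\eps$. It is connected, so it has its own CAT(0) metric $\rho_\eps=\rho_{F_\eps}\geq\rho_X$. Equality holds on pairs of points of $F$ at distance less than $\eps$. Thus $\rho_\eps\leq\rho\leq d$ on $F$.

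Let $a,b\in F$. The $\rho_\eps$-geodesics joining them lie in the compact set $[a,b]$. A subsequence converges to a path of $\rho_X$-length at most $\liminf_{\eps\to0}\rho_\eps(a,b)$. Let $x$ be a point of this path. It lies in every $F_\eps$. Since complements of quadrants are subalgebras, $E_{V_\eps}(x)=0$. Given $\eta$, Lemma \ref{lem_helly} with $S=\{a,b\}$ provides $z\in V_\eps^{(N)}$ such that $d(x,m(a,b,z))\leq\eta$, with $N$ independent of $\eps$. So $d(x,F)\leq\eta+3^N\eps$, and therefore $x\in F$.

Thus $\rho$ is a complete geodesic metric, and it is the pointwise limit of the metrics $\rho_\eps$. The CAT(0) four point condition passes to the limit \cite[II.3.9]{BH}.
\end{proof}

This completes the proof of the first assertion of the Main Theorem.

\section{When does the core exist?}\label{sec_exist}

\begin{prop}\label{prop_exist}
If the spines do not escape to infinity, then every spine contains a minimal one.
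\end{prop}

\begin{proof}
By Zorn's lemma, it suffices to show that the intersection of a chain of spines $(F_i)$ is a spine. If $a,b$ lie in the intersection, their sets of midpoints in the $F_i$ are nested, compact and non-empty. So we only have to show that the intersection is not empty.

Choose a bounded family $x_i\in F_i$, and take limits along an ultrafilter containing all the sets $\{i\mid F_i\subset F_j\}$. For a finite set $S\ni o$, let $x_S=\lim\pi_S(x_i)$, which exists by Lemma \ref{lem_cover}. If $S\subset S'$, then $\pi_S(x_{S'})=x_S$, so $d(o,x_{S'})=d(o,x_S)+d(x_S,x_{S'})$. These numbers being bounded, the net $(x_S)$ converges to some $x\in X$.

For $y\in S$, we have $d(y,x_i)-d(o,x_i)=d(y,\pi_Sx_i)-d(o,\pi_Sx_i)$. It follows that there is a constant $c$ such that
$$\lim d(y,x_i)=d(y,x)+c\quad\text{for all }y\in X.$$
The map $r_{F_j}$ is $1$-Lipschitz and fixes almost all the $x_i$, so it does not increase this function of $y$. Hence it fixes $x$, and $x\in F_j$.
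\end{proof}

Following Monod \cite{Mon}, call an action \emph{evanescent} if there is an unbounded set on which each element of $G$ has bounded displacement.

\begin{cor}\label{cor_evanescent}
If the spines escape to infinity, the action is evanescent.

If $X$ has finite rank and $G$ fixes no point at infinity of $(X,\rho_X)$, then $X$ has a minimal spine. If $X_1,\dots,X_n$ are such spaces and have no proper spine, then the spines of their product do not escape to infinity.
\end{cor}

\begin{proof}
The points $r_F(o)$, for $F$ a spine, are moved by $g$ by at most $d(o,go)$. This gives the first statement.

In finite rank, the geometric dimension of $(X,\rho_X)$ is the rank (see \cite[\S2.1]{FioC}). By \cite[Proposition 1.8]{CL}, an evanescent action on a complete finite-dimensional CAT(0) space has a fixed point in the space or at infinity. A fixed point in the space is a minimal spine, whence the second statement. In the last one, no $X_i$ is evanescent, and so neither is their product.
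\end{proof}

\section{Uniqueness of the core}\label{sec_unique}

In this section, $C$ is a minimal spine, $x$ is a point of $C$, and $\Omega=\HH(C)$.

\begin{thm}\label{thm_unique}
For every spine $F$, the map $r_C\circ r_F$ is the identity on $C$. In particular, $r_F$ is an equivariant isometry from $C$ onto a minimal spine contained in $F$.
\end{thm}

Together with Proposition \ref{prop_exist}, this is the second assertion of the Main Theorem. By Lemma \ref{lem_fix}, it would suffice to find one fixed point of $r_C\circ r_F$. However, an equivariant $1$-Lipschitz map of $C$ need not have any: in the tree of Example 3, one can push all points towards the fixed end. We will use \eqref{eq_upset} to rule out this behaviour.

\subsection{Orbits in a minimal spine}

\begin{lem}\label{lem_orbit}
Given $a,b\in C$ and $\eta>0$, there is $N$ such that for every $y\in C$, some $z\in(Gy)^{(N)}$ satisfies $\mu(\HH(a|b)\sm\sigma_z)\leq\eta$.
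\end{lem}

\begin{proof}
Let $M=Gy$. The map $r_C\circ\phi_t^M\circ\pi_M:C\to C$ is equivariant and $1$-Lipschitz, and it fixes $y$. By Lemma \ref{lem_fix} and minimality, it is the identity. So $\pi_M$ preserves distances on $C$, which means that $C\subset\KK_M$, and $\phi_t^M$ preserves distances on $C$.

By \eqref{eq_contract}, $E_M((\phi_sa-\phi_sb)^+)=0$ for almost all $s$. By Fatou's lemma, this also holds for $s=0$. Now apply Lemma \ref{lem_helly} to $S=\{a,b\}$ and $p=(a-b)^+=1_{\HH(a|b)}$.
\end{proof}

\begin{lem}\label{lem_wander}
If $A,A'\subset\Omega$ have finite measure, then $\inf_{g\in G}\mu(A\cap gA')=0$.
\end{lem}

\begin{proof}
Otherwise, the closed convex hull of the functions $1_{gA'}$ in $L^2$ does not contain $0$. Its element of least norm is invariant. Taking a superlevel set and adding its image under $*$, we get an invariant set $B=B^*\subset\Omega$ with $0<\mu(B)<\infty$.

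Choose $a,b\in C$ with $d_B(a,b)=3\eta>0$. By Lemma \ref{lem_orbit}, applied to $(a,b)$ and to $(b,a)$, there is $N$ such that $(Gy)^{(N)}$ has $d_B$-diameter at least $\eta$ for all $y\in C$. So every orbit in $C$ has $d_B$-diameter at least $3^{-N}\eta$.

On the other hand, since $\mu(B)<\infty$, we can start the semi-flow of Remark \ref{rem_submeasure} at the constant function $1/2$. The trajectory consists of invariant functions, and comes arbitrarily $d_B$-close to $C$. This gives orbits of arbitrarily small $d_B$-diameter, a contradiction.
\end{proof}

\subsection{Thin relations}

\begin{dfn}[Thin relation]
An invariant measurable set $R\subset\Omega^2$ is \emph{thin} if for all $\eps>0$, there is $Z\subset\Omega$ with $\mu(Z)\leq\eps$ such that
$$\{(h,k)\in R\mid x\in h\sm k\text{ and }h,k\notin Z\}$$
has finite measure.
\end{dfn}

\begin{prop}\label{prop_thin}
If $R$ is thin and $a,b\in C$, then $R\cap(\HH(a|b)\times\HH(b|a))$ is null.
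\end{prop}

\begin{proof}
Adding its image under $(h,k)\mapsto(k^*,h^*)$, which is also thin, we may assume that $R$ is invariant under this involution. Let $\nu$ be the restriction of the product measure to $R$. Put $P=\HH(a|b)$, and assume that $\nu(P\times P^*)=2\delta>0$. Let $\eta=\delta/(16\,d(a,b))$, and let $N$ be given by Lemma \ref{lem_orbit} for both $(a,b)$ and $(b,a)$.

\paragraph{Step 1: cuts.}
A \emph{cut} is a triple $u=(V,U,W)$ of measurable sets $V\subset U\subset W\subset\HH$, where $U$ is obtained from finitely many sets $\sigma_y$, $y\in C$, by unions and intersections. Its \emph{cost} is
$$\mu(W\sm V)+\theta\,\nu\big(V\times(\HH\sm W)\big).$$
Since $R$ is thin, we can fix $\theta>0$ so that some cut $(\sigma_x\sm Z,\sigma_x,\sigma_x\cup Z)$ has cost less than $\eta$. The \emph{excess} $e(u)\geq0$ is the cost of $u$ minus the infimum of all costs.

Put $U^\dagger=\HH\sm U^*$. This operation fixes each $\sigma_y$, and exchanges unions and intersections. So $u^\dagger=(W^\dagger,U^\dagger,V^\dagger)$ is a cut. The cuts $u$, $u^\dagger$ and $gu$, for $g\in G$, have the same excess.

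Intersect and unite cuts term by term. Checking the contribution of each halfspace and of each pair of halfspaces, one finds
\begin{equation}\label{eq_submod}
e(u_1\cap u_2)+e(u_1\cup u_2)+\theta\,\nu\big((V_1\sm V_2)\times(W_2\sm W_1)\big)\leq e(u_1)+e(u_2).
\end{equation}
In particular, if three cuts have excess at most $\eps$, then their median $(u_1\cap u_2)\cup(u_2\cap u_3)\cup(u_3\cap u_1)$ has excess at most $6\eps$.

\paragraph{Step 2: a cut of small excess close to a point.}
Let $\eps>0$, and let $u=(V,U,W)$ have excess at most $\eps$. By Lemma \ref{lem_wander}, there is $g\in G$ such that
$$\mu\big((U\sd U^\dagger)\cap g(U\sd\sigma_x)\big)\leq\eps.$$
The median of $U,U^\dagger,\sigma_{gx}$ is fixed by $\dagger$. By Fact \ref{fact_selfdual}, it equals $\sigma_y$ for some $y\in C$. Let $u_0=(V_0,U_0,W_0)$ be the median of $u,u^\dagger,gu$. The third argument of these medians only matters on $U\sd U^\dagger$. Hence $\mu(U_0\sd\sigma_y)\leq\eps$, while $e(u_0)\leq6\eps$.

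\paragraph{Step 3: two crossing cuts of small excess.}
By the choice of $N$, there are $z_1,z_2\in(Gy)^{(N)}$ such that $\mu(P\sm\HH(z_1|z_2))\leq2\eta$. Write $z_i$ as an iterated median of translates of $y$, and let $u_i$ be the same expression in the translates of $u_0$. Both $e(u_i)$ and $\mu(U_i\sd\sigma_{z_i})$ are at most $\eps'=6^{N+1}\eps$.

Assume that $\eps'\leq\eta$. Then $u_i$ has cost at most $2\eta$, so $V_i$ and $W_i$ differ from $\sigma_{z_i}$ by sets of measure at most $3\eta$. Thus $V_1\sm V_2$ contains $P$, and $W_2\sm W_1$ contains $P^*$, up to sets of measure at most $8\eta$. Their product has $\nu$-measure at least $2\delta-16\eta\,d(a,b)=\delta$. Now \eqref{eq_submod} gives $\theta\delta\leq2\eps'$. Since $\theta,\delta,N$ do not depend on $\eps$, this is a contradiction.
\end{proof}

Taking $R=A\times A^*$, we get:

\begin{cor}\label{cor_null}
An invariant set $A\subset\Omega$ such that $\mu(A\cap\sigma_x)<\infty$ is null.
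\end{cor}

\subsection{Comparison with another spine}

Let $F$ be a spine, and let $x'\in F$. For $h,k\in\Omega$, write $h\to k$ if $h\leq_Ck$ or $h\leq_Fk$. A \emph{path} of length $n$ is a sequence $h_0\to\dots\to h_n$.

\begin{lem}\label{lem_paths}\mbox{}
\begin{enumerate}
\item Almost every element of $\Omega$ cuts $F$.
\item The set of pairs $(h,k)\in\Omega\times\HH(F)$ such that $h\leq_Fk$ and $k\cap C=\es$ is null.
\item For $a,b\in C$ and $n\geq1$, the set of paths of length $n$ from $\HH(a|b)$ to $\HH(b|a)$ is null.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_unique} from the lemma]
Let $y\in C$, $y'=r_F(y)$ and $y''=r_C(y')$. Put $Q_0=\HH(y|y'')$. Let $Q_{j+1}$ be the set of $k\in\Omega$ such that $\{h\in Q_j\mid h\to k\}$ is not null, and let $Q=\bigcup Q_j$. By Fubini's theorem, $Q$ is an up-set of $(\Omega,\to)$. By the third point of the lemma, $Q\cap\HH(y''|y)$ is null. Hence
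$$\int_Q(y''-y)=-d(y,y'').$$
By \eqref{eq_upset} we have $\int_Q(y''-y')\geq0$. It remains to see that $\int_Q(y'-y)\geq0$.

Let $Q'$ be the set of $k\in\HH(F)\sm\Omega$ such that $\{h\in Q\mid h\leq_Fk\}$ is not null. By the first point and the transitivity of $\leq_F$, the set $Q\cup Q'$ is an up-set of $(\HH(F),\leq_F)$. By the second point, almost every element of $Q'$ contains $C$, so $y'-y\leq0$ on $Q'$. Thus $\int_Q(y'-y)\geq\int_{Q\cup Q'}(y'-y)\geq0$, and $y''=y$.

Both retractions being $1$-Lipschitz, $r_F$ is isometric on $C$. It therefore preserves medians, and $r_F(C)$ is a minimal spine.
\end{proof}

\begin{proof}[Proof of the lemma]
1. Apply Corollary \ref{cor_null} to the set $A$ of elements of $\Omega$ disjoint from $F$, noting that $A\cap\sigma_x\subset\HH(x|x')$.

2. Let $A_\eta$ be the invariant set of $h\in\Omega$ for which the corresponding $k$ form a set of measure at least $\eta>0$. Choose a finite set $S\subset F$ containing $x'$, such that $(\HH(F)\cap\HH(x'|x))\sm\HH(S)$ has measure less than $\eta$. For each $h\in A_\eta$, one of the corresponding $k$ is outside this set. As $x\notin k$, this $k$ misses $x'$ or cuts $S$. So $h$ does not contain $S$. Hence $A_\eta\cap\sigma_x\subset\HH(S\cup\{x\})$, and $A_\eta$ is null by Corollary \ref{cor_null}.

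3. Fix $\eps>0$. We construct finite sets $S_j\ni x$, starting from $S_0=\{x\}$. By the first point, there are finite sets $S\subset C$ and $S'\subset F$, containing $x$ and $x'$ respectively, which are both cut by all the elements of $\Omega\cap\HH(S_j\cup\{x'\})$ outside a set $Z_j=Z_j^*$ of measure at most $\eps/n$. Let $S_{j+1}=S\cup S'$. If $h\in\Omega\sm Z_j$ meets $S_j$, then it meets both $S$ and $S'$, so any $k$ with $h\to k$ meets $S_{j+1}$.

Let $Z=Z_0\cup\dots\cup Z_{n-1}$. Consider a path of length $n$ which avoids $Z$, with $x\in h_0\sm h_n$. Then $h_n$ cuts $S_n$. So does $h_0$, by the same argument for the path $h_n^*\to\dots\to h_0^*$. Thus $(h_0,h_n)$ lies in a fixed set of finite measure.

Now fix $\delta>0$ and a set $A\subset\Omega$ of finite measure. Let $R_0$ be the set of pairs $(h_0,h_n)$ such that the tuples $(h_1,\dots,h_{n-1})\in A^{n-1}$ completing a path form a set of measure at least $\delta$. (For $n=1$, let $R_0$ be the relation $\to$.) By $\sigma$-finiteness, some countable union $R\supset R_0$ of translates of $R_0$ is invariant. If $\eps$ is small in terms of $n$, $\delta$ and $\mu(A)$, then almost every pair in $R\cap(\Omega\sm Z)^2$ is joined by a path avoiding $Z$. So $R$ is thin, and Proposition \ref{prop_thin} applies. We conclude by letting $A$ exhaust $\Omega$ and $\delta$ tend to $0$.
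\end{proof}

\section{When is there a smallest spine?}\label{sec_smallest}

We now prove the third assertion of the Main Theorem. We first show that two minimal spines differ only by the order in which they cross certain families of parallel halfspaces. These families replace the twice-light rectangles of \cite{Gui}.

\subsection{Strips}

Let $C,C'$ be minimal spines, and let $f:C\to C'$ be the isometry induced by $r_{C'}$. Write $\leq$ and $\leq'$ for $\leq_C$ and $\leq_{C'}$. Lemma \ref{lem_paths} applies to $C,C'$ in both orders. So $\Omega=\HH(C)=\HH(C')$ up to null sets. Moreover, the endpoints of almost every path are comparable for $\leq$ and for $\leq'$, since a pair which is not comparable for $\leq$ lies in one of countably many sets $\HH(a|b)\times\HH(b|a)$ with $a,b\in C$.

Say that $h,k\in\Omega$ are \emph{neighbours}, and write $h\sim k$, if $h\leq k\leq'h$ or $k\leq h\leq'k$. This implies $h\to k$ and $k\to h$. For almost every pair with $h\not\sim k$, the relations $h\leq k$ and $h\leq'k$ are equivalent.

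Call the up-sets of $(\Omega,\sim)$ \emph{saturated}. As $\sim$ is symmetric, they form a $\sigma$-algebra. Let $\Omega_0$ be the set of $h\in\Omega$ whose neighbours form a null set. Almost every element of a saturated set has almost all its neighbours in this set. A saturated set without atoms can be split into saturated pieces which are arbitrarily small for a probability measure equivalent to $\mu$, so it is contained in $\Omega_0$ up to a null set. Hence $\Omega\sm\Omega_0$ is a countable disjoint union of atoms. We call these atoms \emph{strips}. They are permuted by $G$ and by $*$.

For a strip $\tau$ and $x\in X$, put $t_\tau(x)=\int_\tau(x-o)$. Let $I_\tau$ be the interval $t_\tau(C)\subset\R$.

\begin{lem}\label{lem_strip}
Let $\tau$ be a strip.
\begin{enumerate}
\item If $x,y$ both lie in $C$, or both in $C'$, then the function $x-y$ does not change sign on $\tau$. In particular $t_\tau$ is a morphism on $C$, and $\tau\neq\tau^*$.
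\item For $x\in C$, we have $t_\tau(f(x))=t_\tau(x)$, and the functions $f(x)$ and $x$ agree on $\Omega_0$.
\item Let $x,y\in C$, with $t_\tau(x)$ in the interior of $I_\tau$. Then the function equal to $y$ on $\tau\cup\tau^*$ and to $x$ elsewhere is a point of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $h$, consider its neighbours, together with the halfspaces joined to $h$ by a non-null set of $\sim$-paths of some length. They form a saturated set, which contains $\tau$ for almost all $h\in\tau$. So almost any two elements of $\tau$ are comparable, for both orders. This gives the first point.

For almost all $k\in\Omega\sm\tau$, the sets $\{h\in\tau\mid h\leq k\}$ and $\{h\in\tau\mid h\leq'k\}$ agree. This set is saturated, since $h_1\sim h_2$ implies $h_2\leq h_1$ or $h_2\leq'h_1$. So it is null or conull in $\tau$. The same holds for $\{h\in\tau\mid k\leq h\}$.

Fix $x\in C$. Say that $x$ is \emph{inside} $\tau$ if the function $x$ is not almost everywhere constant on $\tau$. In this case, the previous paragraph shows that for almost all $h\in\tau$ and $k\notin\tau$,
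\begin{equation}\label{eq_inside}
h\leq k\implies x\in k,\qquad\text{and}\qquad k\leq h\implies x\notin k.
\end{equation}
If $x$ is also inside another strip $\tau'$, then almost no pair $(h,k)\in\tau\times\tau'$ satisfies $h\leq k$. Otherwise a non-null set of such pairs would have $x\in h$, against \eqref{eq_inside} for $\tau'$.

Let $D$ be the union of the strips inside which $x$ lies, and let $Q_x=(\Omega\cap\sigma_x)\sm D$. We have shown that for almost every pair $h\leq k$ not contained in a single strip, $h\in Q_x\cup D$ implies $k\in Q_x$. The two orders agree on almost all pairs not contained in a single strip. So for either order, a set $Q$ with $Q_x\subset Q\subset Q_x\cup D$ is an up-set of $\Omega$ as soon as its trace on each strip is an up-set of this strip.

Apply \eqref{eq_upset} for $C'$ to $Q=Q_x$. It shows that $f(x)=x$ on $Q_x$, and hence on $\Omega\sm D$. Then apply it to $Q_x\cup\tau$ and to $Q_x\cup\tau^*$, for $\tau\subset D$. This gives $\int_\tau(f(x)-x)=0$, and proves the second point.

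In the third point, $x$ is inside $\tau$. The function $q$ described there restricts on $\Omega$ to the indicator function of an up-set $Q$ for $\leq$. So \eqref{eq_upset} forces $r_C(q)=q$.
\end{proof}

\subsection{Two minimal spines give a common cubical action}

From now on, $X=X_1\times\dots\times X_n$, and no $X_i$ has a proper spine. Then $\HH$ is the disjoint union of the sets $\HH_i$ of halfspaces of the factors. We write $d_i(x,y)$ for the distance between the $i$-th coordinates. The projection $\pr_i(F)$ of a spine is dense in $X_i$, so almost every halfspace cuts $F$.

In view of Proposition \ref{prop_exist}, the next statement shows that the conditions in the third assertion are sufficient.

\begin{prop}\label{prop_cubical}
If $X$ has two distinct minimal spines, then either the spines escape to infinity, or two of the $X_i$ refine a common non-trivial action on a CAT(0) cube complex.
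\end{prop}

\begin{proof}
Let $C\neq C'$ be minimal spines, and keep the notation above. Put $t^i_\tau(x)=\int_{\tau\cap\HH_i}(x-o)$. By Lemma \ref{lem_strip}, there are non-decreasing $1$-Lipschitz functions $\gamma^i_\tau,\tilde\gamma^i_\tau$ on $I_\tau$ such that $t^i_\tau=\gamma^i_\tau\circ t_\tau$ on $C$ and $t^i_\tau=\tilde\gamma^i_\tau\circ t_\tau$ on $C'$. Let $\psi^i_\tau=\tilde\gamma^i_\tau-\gamma^i_\tau$. Then $\sum_i\psi^i_\tau=0$, and for $x\in C$,
\begin{equation}\label{eq_psi}
\psi_\tau^i(t_\tau(x))=t^i_\tau(f(x))-t^i_\tau(x),\qquad\text{so}\qquad\sum_\tau|\psi^i_\tau(t_\tau(x))|\leq2d(x,f(x)).
\end{equation}
Moreover, the formula
\begin{equation}\label{eq_di}
2d_i(x,y)=\int_{\Omega_0\cap\HH_i}|x-y|+\sum_\tau|t^i_\tau(x)-t^i_\tau(y)|
\end{equation}
holds for $x,y\in C$. As $\pr_i(C)$ is dense, it holds for all $x,y\in X$.

\paragraph{Case 1: all the functions $\psi^i_\tau$ are constant.}
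By \eqref{eq_di}, $f$ preserves each $d_i$. So it extends to an equivariant isometry of $X$ acting factor by factor, which adds $\psi^i_\tau$ to $t^i_\tau$. Since $C\neq C'$, formula \eqref{eq_di} also shows that some $\psi^i_\tau$ is non-zero. Extend $\gamma^i_\tau$ to a Lipschitz function on $\R$. The Lipschitz function $t^i_\tau-\gamma^i_\tau\circ t_\tau$ takes the constant value $k\psi^i_\tau$ on the spine $f^k(C)$. So the spines escape to infinity.

\paragraph{Case 2: some $\psi^i_\tau$ is not constant.}
The group $\hat G=G\times\{1,*\}$ acts by isometries on the disjoint union of the intervals attached to all the strips: $g$ sends $t_\tau(x)$ to $t_{g\tau}(gx)$, and $*$ sends it to $t_{\tau^*}(x)$. The elements of $G$ act by translations and preserve the function $\psi^i$, while $*$ changes its sign. As $\psi^i_\tau$ is continuous and non-constant, the stabilizer of $I_\tau$ acts on it discretely. So there is a compact interval $J\subset I_\tau$, disjoint from its other $\hat G$-translates, on which $\psi^i_\tau$ is non-constant and does not vanish.

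Let $\Pi$ be the product of the translates $e$ of $J$, where $e$ is identified with $e^*$. The group $G$ acts on this cube. For $x\in C$ and $e\subset I_{\tau'}$, let $s_e(x)$ be the point of $e$ closest to $t_{\tau'}(x)$. Then $s=(s_e):C\to\Pi$ is an equivariant morphism, and $\sum_e|s_e(x)-s_e(y)|\leq d(x,y)$. Put $\Sigma=s(C)$.

By \eqref{eq_psi}, only finitely many coordinates of $s(x)$ are interior to their intervals. By the third point of Lemma \ref{lem_strip}, each of them can be moved to any point of its interval, without changing the others and without leaving $\Sigma$. Thus $\Sigma$ is a union of finite-dimensional faces of $\Pi$. It is connected, and stable under medians. So its $1$-skeleton is a median graph, all of whose cubes are filled in, and $\Sigma$ is a CAT(0) cube complex \cite[Theorem 6.1]{Che}. It contains an edge.

We check that $X_i$ refines $\Sigma$. One of $\gamma^i_\tau,\tilde\gamma^i_\tau$ is non-constant on $J$. Since $f$ preserves all the functions $t_{\tau'}$, the spines $C$ and $C'$ define the same complex $\Sigma$, so we may assume that $\gamma^i_\tau$ is non-constant on $J$. Let $\alpha_e:e\to e$ be the composition of $\gamma^i$ with the increasing affine bijection $\gamma^i(e)\to e$. The map $s^i=(\alpha_e\circ s_e)$ is an equivariant morphism from $C$ onto $\Sigma$, and
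$$d(s^i(x),s^i(y))\leq\frac{|J|}{|\gamma^i_\tau(J)|}\,d_i(x,y).$$
So $s^i$ factors through $\pr_i(C)$, and extends to a morphism from $X_i$ to the completion of $\Sigma$.

Finally, since $\sum_j\psi^j_\tau=0$, some $\psi^j_\tau$ with $j\neq i$ is non-constant on $J$. The same argument shows that $X_j$ refines $\Sigma$.
\end{proof}

\subsection{The converse}

If there is a smallest spine, the spines do not escape to infinity. So the following proposition ends the proof of the Main Theorem. Its proof does not use completeness: it applies to any connected median spaces $X_i$ with compact intervals and without proper spines.

\begin{prop}\label{prop_converse}
If $X_1$ and $X_2$ refine a common non-trivial action on a CAT(0) cube complex $\Sigma$, then $X$ has no smallest spine.
\end{prop}

\begin{proof}
Let $q_1,q_2$ be the morphisms from $X$ to the completion $\hat\Sigma$ given by the first two coordinates. Let $\alpha$ be an increasing bi-Lipschitz homeomorphism of $[0,1]$ commuting with $t\mapsto1-t$. Applying it to each coordinate of each cube defines an equivariant median automorphism of $\hat\Sigma$, still denoted by $\alpha$. The set
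$$F_\alpha=\{x\in X\mid q_1(x)=\alpha(q_2(x))\in\Sigma\}$$
is an invariant subalgebra, and $q_1(F_\alpha)=\Sigma$. For $a,b\in F_\alpha$, the set $F_\alpha\cap[a,b]=m(a,b,F_\alpha)$ is compact. It is mapped by $q_1$ onto the connected set $[q_1(a),q_1(b)]\subset\Sigma$, with convex and hence connected fibers. So $F_\alpha$ is connected, and its closure is a spine.

Choose $\alpha$ fixing only $0,\frac12,1$. Its fixed set in $\hat\Sigma$ is discrete. A smallest spine $C$ would lie in $\overline{F_{\mathrm{id}}}\cap\overline{F_\alpha}$, so $q_2(C)$ would be a connected subset of this fixed set. Since $\pr_2(C)$ is dense in $X_2$, the map $q_2$ would be constant, a contradiction.
\end{proof}

\section{Application to products of trees}\label{sec_trees}

An action on a tree is non-trivial if it has a hyperbolic element. Minimal trees are usually not complete, so we have to compare them with their completions.

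\begin{thm}\label{thm_trees}
Let $T_1,\dots,T_n$, $n\geq2$, be non-trivial minimal actions of a finitely generated group on $\R$-trees, any two of which are irreducible or have non-homothetic length functions.

Then every spine of $T_1\times\dots\times T_n$ contains a minimal one, and all minimal spines are equivariantly isometric. There is a smallest spine if and only if no two of the $T_i$ refine a common non-trivial simplicial action. Every spine is CAT(0) for the path metric induced by the $\ell^2$ metric, and the product deformation retracts onto it through equivariant maps which are $1$-Lipschitz for the $\ell^1$ metric.
\end{thm}

\begin{proof}
Let $X=\prod T_i$, and let $\hat X=\prod\hat T_i$ be its completion, which is tame. Every non-empty invariant subtree of $\hat T_i$ contains $T_i$, the union of the axes of hyperbolic elements. In particular $\hat T_i$ has no proper spine.

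Let $\hat F$ be a spine of $\hat X$. If $Y$ is a non-empty invariant convex subset of the median space $\hat F$, then $Y$ is connected, so $\pr_i(Y)\supset T_i$. Hence $Y\cap\pr_i^{-1}(T_i)$ is again such a subset. By induction, $\hat F\cap X$ is non-empty and convex in $\hat F$, so it is a spine of $X$. Conversely, the closure of a spine $F$ of $X$ is a spine of $\hat X$, whose trace on $X$ is $F$. These operations match the minimal spines of $X$ with those of $\hat X$.

Let $F$ be a spine of $X$. It is convex in its closure, so it is CAT(0) by Proposition \ref{prop_cat0}. For $S\subset F$ finite, $\pi_S(\hat X)$ is the product of the finite trees spanned by the sets $\pr_i(S)$. Since $\pr_i(F)=T_i$, the union of these products is $X$. So the deformation of Corollary \ref{cor_deform} restricts to a deformation of $X$ onto $F$.

We now check that the spines do not escape to infinity. By \cite[Propositions 3.1 and 5.1]{Gui}, our hypothesis implies that for $i<j$, some point of $T_i\times T_j$ lies in all the spines of $T_i\times T_j$. Choose open balls $B_i\subset T_i$ so large that each $B_i\times B_j$ contains such a point. For a spine $F$ of $X$, the closure of its projection to $T_i\times T_j$ is a spine. So the convex sets $\pr_i^{-1}(B_i)$ pairwise meet in points of $F$. By Helly's lemma, $F$ meets $B_1\times\dots\times B_n$. The statement on minimal spines now follows from Proposition \ref{prop_exist} and Theorem \ref{thm_unique}.

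If two of the $T_i$ refine a common non-trivial simplicial action, there is no smallest spine by Proposition \ref{prop_converse}. Conversely, assume that there is no smallest spine. By Proposition \ref{prop_cubical}, two factors $\hat T_i,\hat T_j$ refine a non-trivial cube complex $\Sigma$. A square in $\Sigma$ would give two crossing halfspaces in $\hat T_i$, so $\Sigma$ is a simplicial tree. It has no proper closed invariant subtree, as the preimage would be a proper spine of $\hat T_i$. The group being finitely generated, its action on $\Sigma$ is therefore non-trivial and minimal. In particular, $T_i$ and $T_j$ map onto $\Sigma$.
\end{proof}

\end{document}
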